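\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{An elementary proof of the Taylor expansion in formal powers for solutions of the two-dimensional stationary Schr\"{o}dinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V. V. Kravchenko showed that one particular solution of the planar Schr\"{o}dinger equation, subject to his Condition S, generates an explicit locally complete system of solutions. We give a short proof which uses no theorem of pseudoanalytic function theory. In a suitable conformal coordinate the Bers derivative is a partial derivative, and one integration by parts gives Cauchy inequalities for it. Taylor's formula with remainder does the rest. The same estimate shows that the Taylor series in formal powers converges in every disk of this coordinate in which the solution is defined. The proof extends to complex potentials.

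\textbf{Keywords}: Schr\"{o}dinger equation, Vekua equation, pseudoanalytic functions, formal powers, Cauchy inequalities
\end{abstract}

\section{Introduction}

A hypothesis introduced to make a general theory computable is sometimes strong enough to make that theory unnecessary. This work describes such a case.

In the theory of pseudoanalytic functions of L. Bers \cite{BersBook, BersOutline} and I. N. Vekua \cite{Vekua}, the powers $(z-z_0)^n$ are replaced by formal powers $Z^{(n)}(a,z_0;z)$. To compute them one needs a generating sequence, which is seldom known. V. V. Kravchenko \cite{Kr} associated with a nonvanishing solution $f$ of the Schr\"{o}dinger equation
\begin{equation}
(-\Delta+\nu)u=0 \label{Schr}
\end{equation}
the main Vekua equation
\begin{equation}
W_{\overline z}=\frac{f_{\overline z}}{f}\,\overline W. \label{Vek}
\end{equation}
Under an assumption on $f$ called Condition S he found an explicit generating sequence for (\ref{Vek}). He concluded that the real parts of the formal powers form a locally complete system of solutions of (\ref{Schr}): every solution $u$ satisfies
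\begin{equation}
u(z)-\sum_{n=0}^{N}\Re Z^{(n)}(a_n,z_0;z)=O\left(|z-z_0|^{N+1}\right),\qquad z\to z_0, \label{asympt}
\end{equation}
for all $N$, where the $a_n$ are the Taylor coefficients in the sense of Bers, and the series has sum $u$ provided that it converges uniformly near $z_0$. This is the main result of \cite{Kr} (Theorems 30 and 32 of the arXiv version), and it is the result we prove here.

In \cite{Kr} the analytic part of the argument is quoted from Bers' theory. It comprises the existence of higher derivatives, the asymptotic Taylor formula, the theorems on uniform limits and termwise differentiation, and the absence of zeros of infinite order. For general expansion theorems see \cite{AgmonBers, BersPowers} and the survey \cite{KrRecent}, which also extends the generating sequence to functions $f$ separable in conformal coordinates. A second approach is due to Campos, Kravchenko and M\'{e}ndez \cite[Theorem 16]{CKM}, following \cite{CKT}. For a class of $f$ separable in Cartesian coordinates it gives convergence in a whole disk. It requires transmutation operators, whose kernels come from Goursat problems, together with their inverses and their action on powers.

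Our proof needs neither apparatus. Condition S makes $f$ a function of $t$ alone, where $\zeta=s+it$ is a conformal coordinate. The derivative $\partial_s$ then preserves (\ref{Vek}) and has an explicit right inverse $J$, so the remainder of the Taylor series is $J^n\partial_s^nW$. The operator $J^n$ contributes a factor $1/n!$. An integration by parts gives, in $L^2$ of a disk $|\zeta|<R$,
\[
\left\|(R-|\zeta|)^n\,\partial_s^nW\right\|\le n!\,\|W\|.
\]
The factorials cancel, and we obtain (\ref{asympt}) and the convergence of the series together. No singular integral, elliptic regularity theorem or unique continuation theorem is used.

The ingredients have antecedents. Conformal coordinates are used in \cite{KrRecent}, and a similar simplification of the Bers derivative appears for hyperbolic equations in \cite{KT}. In the variables $s,t$ our system is of the $\Sigma$-monogenic type of Bers and Gelbart \cite{BG}, for which an expansion theorem is given in \cite{BersSigma}. Our integration by parts is an inequality of Caccioppoli type, and iterating $L^2$ estimates is a classical way to prove analyticity (see, e.g., \cite{MN}). After the change of variable, convergence could also be derived from Bers' theorem on periodic generating sequences \cite{BersBook} or by the method of \cite{CKM}. Our contribution is the short direct proof.

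\section{Definitions from pseudoanalytic function theory}

We need only definitions, taken from \cite{BersBook, Kr}. Let $\Omega$ be a simply connected plane domain and $z_0\in\Omega$. We write $\partial_z=\frac12(\partial_x-i\partial_y)$ and $\partial_{\overline z}=\frac12(\partial_x+i\partial_y)$.

Functions $F,G\in C^1(\Omega)$ form a \emph{generating pair} if $\Im(\overline FG)>0$. A $C^1$ function $W=pF+qG$, with $p$ and $q$ real, is \emph{$(F,G)$-pseudoanalytic} with \emph{$(F,G)$-derivative} $\dot W$ if
\[
F\,dp+G\,dq=\dot W\,dz.
\]
The \emph{$(F,G)$-integral} is
\[
\int_{z_0}^z w\,d_{(F,G)}z=F(z)\Re\int_{z_0}^zG^*w\,dz+G(z)\Re\int_{z_0}^zF^*w\,dz,
\]
where $F^*=-2\overline F/(F\overline G-\overline FG)$ and $G^*=2\overline G/(F\overline G-\overline FG)$.

Given generating pairs $(F_m,G_m)$, $m\in\mathbb Z$, their characteristic coefficients are uniquely determined by
\[
K_{\overline z}=a_{(m)}K+b_{(m)}\overline K,\qquad K_z=A_{(m)}K+B_{(m)}\overline K\qquad\text{for }K=F_m,\,G_m.
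\]
The pairs form a \emph{generating sequence} if $a_{(m+1)}=a_{(m)}$ and $b_{(m+1)}=-B_{(m)}$ for all $m$. The \emph{formal power} $Z_m^{(0)}(a)$ is then the combination of $F_m$ and $G_m$ with real constant coefficients which equals $a$ at $z_0$, and
\[
Z_m^{(n+1)}(a)=(n+1)\int_{z_0}^zZ_{m+1}^{(n)}(a)\,d_{(F_m,G_m)}z.
\]
For $m=0$ we write $Z^{(n)}(a)$ or $Z^{(n)}(a,z_0;z)$. Finally, let $W^{[0]}=W$ and let $W^{[n+1]}$ be the $(F_n,G_n)$-derivative of $W^{[n]}$. The \emph{Taylor coefficients} of $W$ are $a_n=W^{[n]}(z_0)/n!$.

In \cite{Kr} the factor $\frac12$ is placed in the integral rather than in the derivatives. This multiplies $a_n$ by $2^n$ and $Z^{(n)}(a)$ by $2^{-n}$, so the terms $Z^{(n)}(a_n)$ are the same as ours.

\section{The main Vekua equation and solutions of the Schr\"{o}dinger equation}

Let $\nu$ be real and let $f$ be a nonvanishing solution of (\ref{Schr}) in $\Omega$. Solutions of (\ref{Schr}) are understood to be real and $C^2$, and solutions of (\ref{Vek}) to be $C^1$. Put $F=f$ and $G=i/f$. For $W=pf+iq/f$ we have
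\begin{equation}
dW-\overline W\,\frac{df}{f}=f\,dp+\frac if\,dq. \label{form}
\end{equation}
Equation (\ref{Vek}) says that this form is a multiple of $dz$. Thus it describes the $(F,G)$-pseudoanalytic functions, and it is equivalent to
\begin{equation}
q_x=-f^2p_y,\qquad q_y=f^2p_x. \label{CR}
\end{equation}

\begin{proposition}[\cite{Kr, KrRecent}]\label{PrConj}
The real part of a $C^2$ solution of (\ref{Vek}) solves (\ref{Schr}). In a simply connected subdomain of $\Omega$, every solution of (\ref{Schr}) is the real part of a solution of (\ref{Vek}), unique up to adding a real multiple of $G$.
\end{proposition}

\begin{proof}
For $u=pf$ we have $\operatorname{div}(f^2\nabla p)=f\Delta u-u\Delta f=f(\Delta-\nu)u$. Hence (\ref{Schr}) is exactly the compatibility condition for finding $q$ from (\ref{CR}).
\end{proof}

\section{Taylor series in formal powers}

\subsection{Condition S and the conformal coordinate}

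From now on we make the assumption of \cite{Kr}.

\begin{condition}[Condition S]
The solution $f$ is a function of a real variable $\rho\in C^2(\Omega)$ such that $\nabla\rho\ne0$ and $\Delta\rho/|\nabla\rho|^2=\sigma(\rho)$ for some function $\sigma$.
\end{condition}

Let $S'=\sigma$ and $t=\int_{\rho(z_0)}^{\rho}e^{-S(\tau)}d\tau$. Then $\Delta t=e^{-S}(\Delta\rho-\sigma|\nabla\rho|^2)=0$. Consequently
\[
\varphi=t_y+it_x=ie^{-S}(\rho_x-i\rho_y)
\]
is analytic and has no zeros. It is the function $\varphi$ of \cite{Kr}. Its primitive $\zeta=\int_{z_0}^z\varphi\,dz$ has imaginary part $t$, and we write $\zeta=s+it$. The functions $s,t$ are coordinates near every point, so $\partial_s$ and $\partial_t$ are defined in all of $\Omega$, even if $\zeta$ is not injective.

Since $t$ increases strictly with $\rho$, the solution $f$ is a function of $t$ alone. Put $\beta(t)=f_t/f$. The form (\ref{form}) equals $W_s\,ds+(W_t-\beta\overline W)\,dt$, and the multiples of $dz$ are those of $d\zeta$. So (\ref{Vek}) is equivalent to
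\begin{equation}
W_t=iW_s+\beta(t)\overline W, \label{Vst}
\end{equation}
that is, to $q_s=-f^2p_t$, $q_t=f^2p_s$. Its solutions satisfy
\begin{equation}
f\,dp+\frac if\,dq=W_s\,d\zeta. \label{der}
\end{equation}

For a solution $V=pf+iq/f$ of (\ref{Vek}) in a simply connected domain containing $z_0$, define
\begin{equation}
JV=f\int_{z_0}^z\frac1f\Re(V\,d\zeta)+\frac if\int_{z_0}^zf\Im(V\,d\zeta). \label{J}
\end{equation}
The integrands are $p\,ds-f^{-2}q\,dt$ and $q\,ds+f^2p\,dt$. They are closed by the equations for $p$ and $q$, so $JV$ is well defined and $C^2$. The form (\ref{form}) of $JV$ is $V\,d\zeta$, so $JV$ again solves (\ref{Vek}).

Let $E_c$ denote the real linear combination of $F$ and $G$ which equals $c$ at $z_0$. If $W$ and $W_s$ solve (\ref{Vek}), then by (\ref{der}) the integrands in $JW_s$ are $dp$ and $dq$, where $W=pF+qG$. Therefore
\begin{equation}
W=E_{W(z_0)}+JW_s. \label{NL}
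\end{equation}

\subsection{The generating sequence and the formal powers}

\begin{theorem}\label{ThSeq}
The pairs $(F_m,G_m)=(\varphi^mf,\,i\varphi^m/f)$, $m\in\mathbb Z$, form a generating sequence in $\Omega$. Its formal powers are
\begin{equation}
Z_m^{(n)}(a)=n!\,\varphi^mJ^nE_c,\qquad c=a\,\varphi(z_0)^{-m-n}. \label{powers}
\end{equation}
In particular, every $\Re Z^{(n)}(a)$ solves (\ref{Schr}) in $\Omega$.
\end{theorem}

\begin{proof}
We have $\Im(\overline{F_m}G_m)=|\varphi|^{2m}>0$. Since $dF=\overline F\,df/f$, $dG=\overline G\,df/f$ and $\varphi$ is analytic,
\[
a_{(m)}=0,\qquad b_{(m)}=(\varphi/\overline\varphi)^m\,f_{\overline z}/f,\qquad B_{(m)}=(\varphi/\overline\varphi)^m\,f_z/f.
\]
Here $f_z/f=\beta\varphi/(2i)$ and $f_{\overline z}/f=-\beta\overline\varphi/(2i)$, whence $b_{(m+1)}=-B_{(m)}$.

Next, $F_m^*=-if\varphi^{-m}$ and $G_m^*=\varphi^{-m}/f$, so the $(F_m,G_m)$-integral of $\varphi^{m+1}V$ is $\varphi^mJV$. Induction on $n$ gives (\ref{powers}), and Proposition \ref{PrConj} gives the last assertion.
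\end{proof}

\subsection{Cauchy inequalities}

By a \emph{$\zeta$-disk} we mean an open neighborhood $D\subset\Omega$ of $z_0$ which $\zeta$ maps bijectively onto a disk centered at $0$. Every neighborhood of $z_0$ contains one. We identify $D$ with its image and fix $0<r<R$ with $R$ smaller than its radius. We denote by $\|\cdot\|$ the $L^2(ds\,dt)$ norm on $|\zeta|<R$ and put $L=\max_{|t|\le R}|\beta(t)|$. Constants $C$ depend only on $r$, $R$ and $L$.

\begin{lemma}\label{LemCauchy}
If $W$ solves (\ref{Vek}) in $D$, then all $\partial_s^nW$ exist and solve (\ref{Vek}) in $D$, and
\begin{equation}
|\partial_s^nW(\zeta)|\le C\,\frac{(n+2)!}{(r-|\zeta|)^n}\,\|W\|,\qquad|\zeta|<r,\quad n\ge0. \label{Cauchy}
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that all $\partial_s^nW$ exist and are solutions in a neighborhood of $|\zeta|\le R$. Let $V$ be one of them. Equation (\ref{Vst}) for $V$ and for $V_s$ gives
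\[
(\partial_s+i\partial_t)\overline V=2\overline{V_s}+i\beta V,\qquad(\partial_s+i\partial_t)V_s=i\beta\overline{V_s},
\]
and hence
\begin{equation}
(\partial_s+i\partial_t)(\overline VV_s)=2|V_s|^2+2i\beta\Re(VV_s). \label{identity}
\end{equation}
Let $\chi\ge0$ be a Lipschitz function vanishing on $|\zeta|=R$. Multiply the real part of (\ref{identity}) by $\chi^2/2$ and integrate by parts:
\[
\|\chi V_s\|^2=-\Re\iint_{|\zeta|<R}\chi(\chi_s+i\chi_t)\overline VV_s\,ds\,dt.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
\|\chi V_s\|\le\big\||\nabla\chi|\,V\big\|. \label{energy}
\end{equation}
Take $\chi=h^n$, where $h=R-|\zeta|$, and $V=\partial_s^{n-1}W$. As $|\nabla\chi|=nh^{n-1}$, we get
\begin{equation}
\|h^n\partial_s^nW\|\le n\,\|h^{n-1}\partial_s^{n-1}W\|\le\dots\le n!\,\|W\|. \label{L2}
\end{equation}

To pass to a point $\zeta_1=s_1+it_1$ with $|\zeta_1|<r$, let $B$ be the disk of radius $\delta=(R-r)/2$ about $\zeta_1$. Let $\eta$ be a translate of a fixed smooth function, supported in $B$, with $\eta(\zeta_1)=1$. Then
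\[
|V(\zeta_1)|=\bigg|\int_{-\infty}^{s_1}\!\int_{-\infty}^{t_1}\partial_t\partial_s(\eta V)\,dt\,ds\bigg|\le C\sum_{k=0}^2\|\partial_s^kV\|_{L^2(B)},
\]
because (\ref{Vst}) expresses $V_t$ and $\partial_tV_s$ through $V$, $V_s$ and $V_{ss}$. On $B$ we have $h\ge(r-|\zeta_1|)+\delta$, so $h^{n+k}\ge(r-|\zeta_1|)^n\delta^k$. Taking $V=\partial_s^nW$ and using (\ref{L2}), we obtain (\ref{Cauchy}).

For an arbitrary solution $W$, let $W^\varepsilon$ be its convolution in $s$ with a real smooth mollifier. Since $\beta$ does not depend on $s$, all $\partial_s^nW^\varepsilon$ are solutions near $|\zeta|\le R$ for small $\varepsilon$. Also $\|W^\varepsilon-W\|\to0$. By (\ref{Cauchy}) applied to $W^\varepsilon-W^{\varepsilon'}$, each $\partial_s^nW^\varepsilon$ converges locally uniformly in $|\zeta|<r$, and by (\ref{Vst}) so does its $t$-derivative. Hence $\partial_s^nW$ exists there, is a $C^1$ solution and satisfies (\ref{Cauchy}). Finally, $r$ can be taken arbitrarily close to the radius of $D$.
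\end{proof}

\subsection{The expansion theorem}

\begin{theorem}\label{ThMain}
Let $f$ satisfy Condition S and let $D$ be a $\zeta$-disk. Every solution $W$ of (\ref{Vek}) in $D$ has derivatives $W^{[n]}$ of all orders, and for $N\ge0$ and $|\zeta|<r$
\begin{equation}
\bigg|W-\sum_{n=0}^NZ^{(n)}(a_n)\bigg|\le C\,\|W\|\,\frac{(N+3)^3}{r-|\zeta|}\left(\frac{|\zeta|}{r}\right)^{N+1}. \label{rem}
\end{equation}
Every solution $u$ of (\ref{Schr}) in $D$ is the real part of such a $W$. It satisfies (\ref{asympt}) for all $N$, and
\begin{equation}
u(z)=\sum_{n=0}^\infty\Re Z^{(n)}(a_n,z_0;z) \label{series}
\end{equation}
uniformly on compact subsets of $D$. In particular, the solutions $\Re Z^{(n)}(1)$ and $\Re Z^{(n)}(i)$, $n\ge0$, form a locally complete system.
\end{theorem}

\begin{proof}
If $V=pF+qG$ solves (\ref{Vek}), then $\varphi^mV=pF_m+qG_m$, and by (\ref{der}) this function has $(F_m,G_m)$-derivative $\varphi^{m+1}V_s$. So Lemma \ref{LemCauchy} gives $W^{[n]}=\varphi^n\partial_s^nW$. By (\ref{powers}), $Z^{(n)}(a_n)=J^nE_{c_n}$ with $c_n=\partial_s^nW(z_0)$. Applying (\ref{NL}) successively to $W,W_s,\dots,\partial_s^NW$, we arrive at Taylor's formula
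\begin{equation}
W-\sum_{n=0}^NZ^{(n)}(a_n)=J^{N+1}\partial_s^{N+1}W. \label{Taylor}
\end{equation}

Let $\zeta=\ell e^{i\theta}$ with $0\le\ell<r$, and integrate in (\ref{J}) along the radius. Since $|f(\ell e^{i\theta})/f(\tau e^{i\theta})|^{\pm1}\le e^{L(\ell-\tau)}$ for $0\le\tau\le\ell$,
\[
e^{-L\ell}\,|JV(\ell e^{i\theta})|\le\int_0^\ell e^{-L\tau}\,|V(\tau e^{i\theta})|\,d\tau.
\]
Use this $N+1$ times, then (\ref{Cauchy}), and then $(\ell-\tau)/(r-\tau)\le\ell/r$:
\begin{align*}
|J^{N+1}\partial_s^{N+1}W(\zeta)|&\le e^{LR}\int_0^\ell\frac{(\ell-\tau)^N}{N!}\,|\partial_s^{N+1}W(\tau e^{i\theta})|\,d\tau\\
&\le C\|W\|\frac{(N+3)!}{N!}\int_0^\ell\frac{(\ell-\tau)^N}{(r-\tau)^{N+1}}\,d\tau\\
&\le C\|W\|(N+3)^3\left(\frac\ell r\right)^N\frac{\ell}{r-\ell}.
\end{align*}
This proves (\ref{rem}). Given $u$, Proposition \ref{PrConj} supplies $W$. Then (\ref{rem}) yields (\ref{asympt}), because $\zeta=O(|z-z_0|)$, and it yields (\ref{series}) as $N\to\infty$. The last assertion holds because $Z^{(n)}(a)$ is real linear in $a$.
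\end{proof}

Theorems \ref{ThSeq} and \ref{ThMain} contain the main result of \cite{Kr}, with convergence near $z_0$ as a conclusion rather than a hypothesis. For completeness we check that the sum is also correct when the series happens to converge beyond the $\zeta$-disks.

\begin{remark}\label{RemLarge}\upshape
Let $u$ solve (\ref{Schr}) in any domain $U\subset\Omega$ containing $z_0$, and let the series in (\ref{series}) converge uniformly in $U$. Then its sum is $u$ throughout $U$.

Indeed, the computation (\ref{identity}) with $\Re V$ in place of $\overline V$ has real part $|V_s|^2$. Hence, for every solution $V$ of (\ref{Vek}) and about any center,
\begin{equation}
\|\chi V_s\|\le2\,\big\||\nabla\chi|\Re V\big\|. \label{energyRe}
\end{equation}
Let $u_N$ be the left side of (\ref{asympt}). Locally $u_N=\Re W_N$ with $W_N$ a solution of (\ref{Vek}), and $V_N=\partial_sW_N$ is well defined in $U$ because $G_s=0$. By (\ref{energyRe}) and Lemma \ref{LemCauchy}, applied to differences, $V_N$ converges locally in $C^1$ to a solution $V$. As $u_N\to0$ near $z_0$, we have $V=0$ there. The set where all $\partial_s^nV$ vanish is closed in $U$, and it is open by (\ref{rem}) applied about each of its points. So $V\equiv0$. By (\ref{der}), $d(u_N/f)=\Re(V_N\,d\zeta)/f\to0$ locally uniformly. Since $u_N(z_0)=0$, it follows that $u_N\to0$ in $U$.
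\end{remark}

\begin{example}\upshape
Let $f=(y+1)^3$ for $y>-1$, so that $\nu=6/(y+1)^2$, and take $z_0=0$, $\zeta=z$. The solution $W=(y+1)^{-2}+5ix(y+1)^{-3}$ considered in \cite{Kr} has $W(0)=1$ and $W_s=5G$. By (\ref{NL}) its whole expansion is $W=F+5JG$.

For $f\equiv1$, formula (\ref{Taylor}) is the usual Taylor formula for an analytic function of $\zeta$. So the disk of convergence in Theorem \ref{ThMain} cannot be enlarged in general.
\end{example}

\section{Complex potentials}

An extension to complex $\nu$ is indicated in \cite{Kr}. It was later pointed out in \cite{CKM, CKT} that the classical theory does not carry over directly. Our proof needs one change.

Let $j$ be a second imaginary unit commuting with $i$. Let $\nu$, $f$, $u$, $p$, $q$ and the constant coefficients take values in $\mathbb R+j\mathbb R$, while $\rho$ stays real. The operations $\Re$, $\Im$ and conjugation refer to $i$ alone, and $|\cdot|$ is the Euclidean norm of $\mathbb R^4$. This norm is multiplicative when one factor lies in $\mathbb R+i\mathbb R$ or in $\mathbb R+j\mathbb R$. Thus Proposition \ref{PrConj}, Theorem \ref{ThSeq} and the estimate of $J$ are unchanged, and only (\ref{identity}) must be replaced.

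Write $V=V_1+jV_2$ with $V_1,V_2\in\mathbb R+i\mathbb R$. The two formulas preceding (\ref{identity}), taken componentwise, give
\[
\Big|(\partial_s+i\partial_t)\big(\overline{V_1}\,\partial_sV_1+\overline{V_2}\,\partial_sV_2\big)-2|V_s|^2\Big|\le2L\,|V|\,|V_s|.
\]
So (\ref{energy}) holds with $|\nabla\chi|+L\chi$ in place of $|\nabla\chi|$, and in the same way so does (\ref{energyRe}). Fix an integer $k\ge LR$. The factor $n$ in (\ref{L2}) becomes $n+k$, the factor $(n+2)!$ in (\ref{Cauchy}) becomes $(n+k+2)!$, and $(N+3)^3$ in (\ref{rem}) becomes $(N+k+3)^{k+3}$. This is still a polynomial in $N$, so the other assertions of Theorem \ref{ThMain} and Remark \ref{RemLarge} remain true.

\section{Conclusions}

Condition S was introduced to make the formal powers explicit. It also makes the main Vekua equation invariant under translations in $s$, and this invariance suffices to prove their local completeness. The existence of the higher derivatives, the asymptotic formula and the convergence of the series all follow from inequality (\ref{energy}) and the fundamental theorem of calculus (\ref{NL}). The argument relies on this invariance and does not replace Bers' theory for general generating pairs.

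\end{document}
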